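\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Extending the phase-slip staircase of a wide superfluid ring\\ by unzipping a rotating weak link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weak link rotating in a ring-shaped Bose-Einstein condensate changes the circulation in quantized steps, but in a wide ring the staircase soon gives way to vortices in the annulus. We show analytically, in a phase-only model that retains the width of the ring, that this limit depends on how the barrier is removed. If it is lowered slowly and evenly, the number of vortex-free steps grows at most logarithmically with the final critical current. If it is withdrawn radially, like a zipper, the number grows as the square root, and the steps occur at rotation rates set by geometry alone. No monotonic removal scales better. For an arbitrary radial density profile, we determine the critical current needed to reach a large winding number to within a factor of 1.43.
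\end{abstract}

\maketitle

Quantized circulation makes a superfluid ring useful both as a memory and as a rotation sensor. In atomic gases the circulation can be controlled with an optical barrier, which acts as an adjustable weak link~\cite{Ramanathan,Polo}. Wright \emph{et al.}~\cite{Wright} raised and then lowered a rotating barrier, and found that the final winding number rises in steps with the rotation rate. They described these phase slips with a one-dimensional SQUID model. Near the second step, however, vortices began to remain in the condensate, which they attributed to the width of their ring.

Later experiments observed hysteresis~\cite{Eckel} and two-junction interference~\cite{Ryu}. Larger currents have been produced by phase imprinting~\cite{DelPace} and by stirring optimized with machine learning~\cite{Simjanovski}. Simulations have followed the vortices through the link~\cite{Yakimenko,Eller}, and in the geometry of Ref.~\cite{Wright} they give irregular outcomes at fast rotation~\cite{Yakimenko}. Recent analytical work on rotating barriers is one-dimensional~\cite{Nesti}. The variation of the phase along a wide junction has been calculated for weakly coupled superconducting strips~\cite{Moshe,Clem} and annuli~\cite{Badia}, and simulated for atomic junctions~\cite{Geier}. To our knowledge, these studies leave open how many vortex-free steps a rotating weak link can produce.

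In this Letter, we answer that question for a barrier that is first closed and then removed at fixed rotation rate. We prove that lowering it evenly gives at most logarithmically many steps in the critical current, and that opening it \emph{from one edge} gives the best possible scaling, a square root. The reason is that the phase difference across a closed, rotating barrier depends on radius. Even lowering lets different parts of the link lock to different multiples of $2\pi$, with vortices between them. A moving opening instead selects the winding number at one point and carries it across the ring. Two ideas are borrowed from other fields: moving fronts suppress defects at phase transitions~\cite{Kibble}, and a crack tip emits no dislocation below a threshold energy release rate~\cite{Rice}.

The condensate occupies $r_1\le r\le r_2$. Its mass per unit area $\rho(r)$ is smooth and strictly positive, and is held fixed. A thin radial barrier rotates at $\Omega\ge0$ and lies at $\theta=0$ in the rotating frame. It has a sinusoidal current-phase relation, with critical mass current $j_\mathrm{c}(r,t)$ per unit length. Away from the barrier the phase $\phi$ is smooth. Let $\gamma(r)=\phi(r,2\pi)-\phi(r,0)$. The winding number at radius $r$ is the integer nearest to $\gamma/2\pi$, and a vortex sits wherever $\gamma$ crosses an odd multiple of $\pi$. We call a state \emph{clean}, with winding number $n$, if $|\gamma-2\pi n|<\pi$ at every radius.

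We use the coordinate $x=\ln(r/r_1)$, which runs from $0$ to $\ell=\ln(r_2/r_1)$. A narrow ring of radius $R$ and full width $W$ has $\ell\approx W/R$. Brackets denote averages with weight $\rho\,dx$, and $\omega=m\Omega/\hbar$, with $m$ the atomic mass. The local strength of the link is $b=2\pi m r j_\mathrm{c}/\hbar\rho$. Its average is the SQUID parameter $\beta_L=mL_HI_\mathrm{c}/\hbar$, where $I_\mathrm{c}=\int j_\mathrm{c}\,dr$ and $L_H=2\pi/\int\rho\,dx$ is the hydrodynamic inductance. As derived below, an overdamped link obeys
\begin{equation}
\partial_t\gamma+M(\gamma-a)+b\sin\gamma=0, \label{eq:motion}
\end{equation}
with time in units of the relaxation time, and
\begin{equation}
\begin{gathered}
M=\pi\sqrt H\coth(\pi\sqrt H),\\
a=2\omega A,\qquad A=M^{-1}(\pi r^2).
\end{gathered}\label{eq:defs}
\end{equation}
Here $H=-\rho^{-1}\partial_x\rho\,\partial_x$, with Neumann conditions. Equation~\eqref{eq:motion} is a nonlocal Josephson equation~\cite{Gurevich}. If the radial dependence is dropped, its steady states satisfy $\gamma+\beta_L\sin\gamma=2\pi\omega R^2$, the model of Ref.~\cite{Wright}.

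Every protocol considered here starts with a closed barrier, $b=0$. The phase then slips freely and relaxes to $\gamma=a$, whatever the earlier circulation. This is a Sagnac phase, with an area $A(x)$ that increases from $A_1$ at the inner edge to $A_2$ at the outer edge. The two edges therefore count steps with different periods, $\Omega_i=\pi\hbar/mA_i$. They can agree on a winding number $n$ only if $(n-\frac12)\Omega_1<(n+\frac12)\Omega_2$, that is,
\begin{equation}
n<\frac{A_1+A_2}{2(A_2-A_1)}. \label{eq:closed}
\end{equation}
For constant $\rho$, expanding $r^2$ in $\cos q_kx$, with $q_k=k\pi/\ell$, gives
\begin{multline}
A=\frac{\pi(r_2^2-r_1^2)}{2\ell}\\
+\frac4\ell\sum_{k\ge1}\frac{(-1)^kr_2^2-r_1^2}{q_k(4+q_k^2)}\tanh(\pi q_k)\cos q_kx. \label{eq:area}
\end{multline}
The radial variation is that of the slit superconducting annulus~\cite{Badia}. For a narrow ring it gives the known strip value $A_2-A_1=14\zeta(3)W^2/\pi^3$~\cite{Moshe,Clem}. For the radii of Ref.~\cite{Wright}, $8.7$ and $29.7$ $\mu$m, the areas are $A_1\approx930$ $\mu$m$^2$ and $A_2\approx1180$ $\mu$m$^2$, so Eq.~\eqref{eq:closed} allows only $n\le4$~\cite{endnote:numbers}.

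Opening the link can expel vortices, so Eq.~\eqref{eq:closed} is not the final limit. Our first two results concern a ring of constant density with $\ell\le\pi$, \emph{i.e.}, $r_2/r_1$ up to 23. The symbols $C$ and $c$ denote positive numerical constants.

Suppose first that the barrier is lowered evenly, so that $b=\beta_L$ at all $x$. We represent a slow ramp by steps, which may be arbitrarily small, with the condensate settling into a stable state after each. The first step has $\beta_L\ell\le1$, and each later one at most doubles $\beta_L$. The final state can then be clean only if
\begin{equation}
\max\left(|n|,\frac{\Omega}{\Omega_1}\right)\le\frac{C}{\ell^2}\ln(2+\beta_L\ell). \label{eq:log}
\end{equation}
This has the same form as the equilibrium threshold for vortices in a rotating annulus~\cite{Fetter}. It holds, however, for every sequence of metastable states that the ramp might follow.

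Now let the barrier be withdrawn outward, so that $b=B$ for $x<s(t)$ and $b=0$ for $x>s(t)$. The front $s=vt$ runs from $0$ to $\ell$. Choose a number of steps $N$ and a tolerance $0<\eta\le\pi$. Let $K=\max\partial_xa$ and $D=2\pi\omega(r_2^2-r_1^2)$, both evaluated at $\Omega=N\Omega_1$. If
\begin{equation}
B\ge\frac{150K^2\ell}{\eta^2}+\frac{5D}{\eta},\qquad v\le\frac6B, \label{eq:zipcond}
\end{equation}
then this one protocol gives a clean state of winding number $n$ for every $\Omega\le N\Omega_1$ with
\begin{equation}
\left|\frac{\Omega}{\Omega_1}-n\right|\le\frac12-\frac{\eta}{2\pi}. \label{eq:plateau}
\end{equation}
The staircase thus has $N$ unit steps, located at $(n-\frac12)\Omega_1$ to within $\eta\Omega_1/2\pi$. These positions do not depend on the critical current. The conclusion also holds for any bounded $b\ge B$ behind the front, so the link needs no calibration. Both $K$ and $D$ are at most $CN\ell$. For $\beta_L\ell\ge1$ one can therefore reach
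\begin{equation}
N=\frac{c\,\eta}{\ell^2}\sqrt{\beta_L\ell}. \label{eq:sqrt}
\end{equation}
The critical current needed for $N$ steps is quadratic in $N$, where Eq.~\eqref{eq:log} makes it exponential.

Our third result shows that this scaling is optimal, and applies to any $\rho(r)$. Define
\begin{equation}
\begin{gathered}
\alpha=a-2\pi n,\qquad f=M\alpha=2\pi(\omega r^2-n),\\
S=\tfrac12\av{\alpha f}.
\end{gathered}
\end{equation}
Among all protocols in which $b(x,t)$ never decreases, let $\beta_{\min}$ be the infimum of the final $\beta_L$ for those that end in the clean state $n\ge1$. Then
\begin{equation}
\frac S2-\frac\pi2\av{|f|}\le\beta_{\min}\le\frac{S}{1.4}+2\pi n. \label{eq:bracket}
\end{equation}
The lower bound holds at every $\Omega$. The upper bound holds for $n<\Omega/\Omega_1<n+\frac13$, and is achieved by a graded opening. In that range $\av{|f|}=O(n)$ and $S=\Gamma n^2+O(n)$, with
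\begin{equation}
\Gamma=2\pi^2\left\langle\left(\frac{A}{A_1}-1\right)\left(\frac{\pi r^2}{A_1}-1\right)\right\rangle .
\end{equation}
At large $n$ the two bounds differ by a factor of $10/7$ in critical current, which corresponds to less than $1.2$ in winding number. For a narrow ring of constant density, $\Gamma\simeq62\zeta(5)\ell^3/\pi^4$. For the radii above, $\Gamma\approx1.55$, and the leading terms of the bounds are $0.77n^2$ and $1.11n^2$.

To derive these results, we start from the energy in the rotating frame,
\begin{equation*}
\int\frac\rho2\left|\frac\hbar m\nabla\phi-\vec\Omega\times\vec r\right|^2d^2r+\frac\hbar m\int j_\mathrm{c}(1-\cos\gamma)\,dr .
\end{equation*}
The term linear in $\Omega$ depends on $\phi$ only through $\gamma$. For slow changes, $\phi$ minimizes the remaining kinetic energy at fixed $\gamma$. A component $\gamma_q$, on which $H$ has eigenvalue $q^2$, gives $\phi_q=\gamma_q\sinh q(\theta-\pi)/(2\sinh\pi q)$. For this component,
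\begin{equation*}
\int_0^{2\pi}\left[q^2\phi_q^2+(\partial_\theta\phi_q)^2\right]d\theta=\tfrac12\gamma_q^2\,q\coth\pi q .
\end{equation*}
In units of $(\hbar^2/2\pi m^2)\int\rho\,dx$, and up to a constant, the energy is therefore
\begin{equation}
E=\tfrac12\av{(\gamma-a)M(\gamma-a)}+\av{b(1-\cos\gamma)}. \label{eq:energy}
\end{equation}
Equation~\eqref{eq:motion} is its gradient flow, as for a resistively shunted junction.

The lower bound in Eq.~\eqref{eq:bracket} is an energy balance. Initially $E=0$, and
\begin{equation*}
\frac{dE}{dt}=\av{(1-\cos\gamma)\partial_tb}-\av{(\partial_t\gamma)^2}\le2\frac{d\beta_L}{dt}.
\end{equation*}
Hence $E\le2\beta_L$. Write $u=\gamma-2\pi n$. A clean state has $|u|<\pi$, so $E\ge S-\av{uf}\ge S-\pi\av{|f|}$, which proves the bound. Physically, the clean state stores kinetic energy of about $S$, and only the opening of the link can supply it.

The other results rest on the partial-fraction expansions
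\begin{align}
M&=1+2\sum_{k=1}^\infty\left[1-k^2(H+k^2)^{-1}\right], \label{eq:pf}\\
M^{-1}&=\frac2{\pi^2}\sum_{j=\frac12,\frac32,\dots}(H+j^2)^{-1}. \label{eq:pfinv}
\end{align}
Each $k^2(H+k^2)^{-1}$ is an averaging operator: it has a positive kernel and preserves constants. So is $M^{-1}$, and thus $\pi r_1^2\le A\le\pi r_2^2$. Writing $g_+=\max(g,0)$, Eq.~\eqref{eq:pf} gives
\begin{equation}
M1=1,\qquad Mg_+\le\mathbf 1_{g>0}\,Mg . \label{eq:kato}
\end{equation}
It also shows that $Mg\le0$ on any interval where a nonnegative $g$ vanishes, and that $\av{g_+Mg}\ge\av{g_+Mg_+}\ge0$.

These facts give a comparison principle. Call $\overline u$ an upper solution if
\begin{equation}
\partial_t\overline u+M(\overline u-\alpha)+b\sin\overline u\ge0, \label{eq:upper}
\end{equation}
and define a lower solution $\underline u$ by the reverse inequality~\cite{endnote:weak}. Subtract Eq.~\eqref{eq:upper} from Eq.~\eqref{eq:motion} and multiply by $z=(u-\overline u)_+$. This gives $d\av{z^2}/dt\le2(\max b)\av{z^2}$, so $z$ stays zero if it starts at zero. The same argument applies to $\underline u$. An initial ordering $\underline u\le u\le\overline u$ therefore persists. In the Supplemental Material below, we construct upper and lower solutions that confine $u$ to $(-\pi,\pi)$ behind the front, and we prove Eq.~\eqref{eq:log}.

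All of these statements concern Eq.~\eqref{eq:motion}. We have not tested them in an experiment or in Gross-Pitaevskii simulations. The model omits sound, thermal activation, and vortex nucleation away from the link. It requires flow slower than sound, which restricts $\beta_L\ell$ to roughly $W/\xi$, where $\xi$ is the healing length. On that estimate, unzipping replaces a factor $\ln(W/\xi)$ by $\sqrt{W/\xi}$, and is most useful in large condensates. The constants in Eq.~\eqref{eq:zipcond} are too conservative to guarantee a gain in the particular ring of Ref.~\cite{Wright}. Equation~\eqref{eq:bracket} controls the total critical current, not its peak density, and does not cover protocols that vary $\Omega$ while the link is open.

In conclusion, the width of a ring does not by itself end the staircase of well-defined phase slips. Within a two-dimensional extension of the SQUID model, a strong enough link opened from the inner edge gives any prescribed number of vortex-free steps. The required critical current grows quadratically with that number, and no monotonic opening does better.

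The protocol can be carried out with a radially scanned barrier beam by moving the inner end of the scan outward. A direct test would compare the vortices left by the two kinds of removal at the same rotation rate. The step spacing offers a second test, since unzipping measures the Sagnac area at the inner edge.

\begin{thebibliography}{99}
\bibitem{Ramanathan} A. Ramanathan \emph{et al.}, Phys. Rev. Lett. \textbf{106}, 130401 (2011).
\bibitem{Polo} J. Polo, W. J. Chetcuti, T. Haug, A. Minguzzi, K. Wright, and L. Amico, arXiv:2410.17318.
\bibitem{Wright} K. C. Wright, R. B. Blakestad, C. J. Lobb, W. D. Phillips, and G. K. Campbell, Phys. Rev. Lett. \textbf{110}, 025302 (2013), arXiv:1208.3608.
\bibitem{Eckel} S. Eckel \emph{et al.}, Nature \textbf{506}, 200 (2014).
\bibitem{Ryu} C. Ryu, E. C. Samson, and M. G. Boshier, Nat. Commun. \textbf{11}, 3338 (2020).
\bibitem{DelPace} G. Del Pace \emph{et al.}, Phys. Rev. X \textbf{12}, 041037 (2022).
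\bibitem{Simjanovski} S. Simjanovski \emph{et al.}, arXiv:2304.06199.
\bibitem{Yakimenko} A. I. Yakimenko \emph{et al.}, arXiv:1409.6260; arXiv:1411.3490.
\bibitem{Eller} B. Eller \emph{et al.}, arXiv:2004.04829.
\bibitem{Nesti} G. Nesti and L. Pezz\`e, arXiv:2601.15159.
\bibitem{Moshe} M. Moshe, V. G. Kogan, and R. G. Mints, Phys. Rev. B \textbf{78}, 020510(R) (2008).
\bibitem{Clem} J. R. Clem, Phys. Rev. B \textbf{81}, 144515 (2010).
\bibitem{Badia} A. Bad\'ia-Maj\'os, arXiv:1811.04880.
\bibitem{Geier} K. T. Geier, G. Marchegiani, V. P. Singh, J. Polo, and L. Amico, arXiv:2604.22923.
\bibitem{Kibble} T. W. B. Kibble and G. E. Volovik, JETP Lett. \textbf{65}, 102 (1997); J. Dziarmaga, P. Laguna, and W. H. Zurek, Phys. Rev. Lett. \textbf{82}, 4749 (1999).
\bibitem{Rice} J. R. Rice, J. Mech. Phys. Solids \textbf{40}, 239 (1992).
\bibitem{Gurevich} A. Gurevich, Phys. Rev. B \textbf{46}, 3187 (1992).
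\bibitem{endnote:numbers} These values illustrate the scale and are not a fit. The condensate of Ref.~\cite{Wright} had a Thomas-Fermi profile, and its barrier was not fully closed.
\bibitem{Fetter} A. L. Fetter, Phys. Rev. \textbf{153}, 285 (1967).
\bibitem{endnote:weak} Inequalities involving $M$ are tested against nonnegative functions of finite energy, \emph{i.e.}, in the Sobolev space $H^{1/2}$. Points have zero capacity in this space, so it suffices to check them on each side of an isolated point. For bounded $b$, the smoothing by $e^{-tM}$ makes solutions of Eq.~\eqref{eq:motion} continuous in $x$.
\bibitem{Katznelson} Y. Katznelson, \emph{An Introduction to Harmonic Analysis}, 3rd ed. (Cambridge University Press, 2004), Chap.~III.
\bibitem{Brezis} H. Brezis, Russ. Math. Surv. \textbf{57}, 693 (2002).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
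\begin{center}\textbf{Supplemental Material}\end{center}

\emph{Slope of the Sagnac area.} Let $w_j=(H+j^2)^{-1}\pi r^2$. The function $Y=\rho w_j'$ vanishes at both edges and satisfies $-\rho(Y'/\rho)'+j^2Y=2\pi\rho r^2$. The maximum principle gives $0\le Y\le\max(2\pi\rho r^2)/j^2$. By Eq.~\eqref{eq:pfinv}, $A$ is increasing and has bounded slope.

For constant $\rho$, comparison with a parabola also gives $w_j'\le2\pi r_2^2\ell^2/8$. The two bounds together imply $w_j'\le4\pi r_2^2/(j^2+8/\ell^2)$. Summing with $(2/\pi^2)\sum_j(j^2+q^2)^{-1}\le1/\pi q$, we find $A'\le\sqrt2\,\ell r_2^2$. At $\Omega=N\Omega_1$ we have $\omega=\pi N/A_1\le N/r_1^2$, so
\begin{equation}
K\le2\sqrt2\,N\ell\,e^{2\ell},\qquad D\le2\pi N(e^{2\ell}-1).
\end{equation}
These are the bounds used for Eq.~\eqref{eq:sqrt}.

\medskip
\emph{Even lowering, Eq.~\eqref{eq:log}.} Rescale to $y=\pi x/\ell\in[0,\pi]$, and let primes denote $\partial_y$ in this proof. Set
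\begin{equation}
\mathcal M=\frac{\ell}{\pi^2}M,\qquad \lambda=\frac{\ell}{\pi^2}\beta_L,\qquad \mathcal E=\frac{\ell}{\pi^2}E,\qquad \nu=\omega r_1^2\ell^2 .
\end{equation}
We may assume $\nu>0$, since otherwise $\gamma$ stays zero. On $\cos ky$ the operator $\mathcal M$ has eigenvalue $\mu_k=k\coth(\pi^2k/\ell)$, with $\mu_0=\ell/\pi^2$. The cosine coefficients of $\delta=\gamma-a$ satisfy
\begin{equation}
\tfrac12\mu_0\delta_0^2+\tfrac14\sum_{k\ge1}\mu_k\delta_k^2\le\mathcal E. \label{s:modes}
\end{equation}
In a clean state, the coefficient of $\cos y$ in $\gamma$ has magnitude at most $4$. By Eq.~\eqref{eq:area}, that of $a$ has magnitude at least $c\nu$. Also $|2\pi n-\av a|\le\pi+|\delta_0|$, and both $\av a$ and $\Omega/\Omega_1$ are at most $C\nu/\ell^2$. Every clean state therefore obeys
\begin{equation}
\nu+\ell^2|n|+\ell^2\Omega/\Omega_1\le C(1+\sqrt{\mathcal E}). \label{s:clean}
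\end{equation}
Since $\mathcal E\le2\lambda$ for any monotonic opening, this already shows that Eq.~\eqref{eq:sqrt} has the best possible dependence on both $\beta_L$ and $\ell$. We now show that an even ramp supplies far less energy.

Consider a stable steady state, so that $\mathcal M\delta+\lambda\sin\gamma=0$ and $\mathcal M+\lambda\cos\gamma\ge0$ as an operator. The steady equation implies that $\gamma''$ is square integrable and that $\gamma'$ vanishes at both edges. Differentiating it gives
\begin{equation}
(\mathcal M_D+\lambda\cos\gamma)\gamma'=(2\ell/\pi)\,\omega\,(r^2)'>0,
\end{equation}
where $\mathcal M_D$ has eigenvalue $\mu_k$ on $\sin ky$. Equation~\eqref{eq:pf} holds for this operator with Dirichlet resolvents. These have positive kernels and are smaller, as operators, than the Neumann ones. Thus $\mathcal M_D\ge\mathcal M$. Multiply by $h=(-\gamma')_+$ and average. The left side is at most $-\av{h(\mathcal M_D+\lambda\cos\gamma)h}\le0$, while the right side is positive unless $h=0$. Hence $\gamma'\ge0$.

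Let $|\partial|$ have eigenvalue $k$ on $\cos ky$, and write the steady equation as
\begin{equation}
|\partial|\gamma+\lambda\sin\gamma=g,\qquad g=|\partial|a-(\mathcal M-|\partial|)\delta. \label{s:steady}
\end{equation}
For $\ell\le\pi$ and $k\ge1$ we have $0\le\mu_k-k\le Cke^{-2\pi k}$. The function $\mathcal Ma=2\ell\omega r^2/\pi$ varies by at most $C\nu$, so $\big||\partial|a\big|\le C\nu$. With Eq.~\eqref{s:modes}, this gives $G\equiv\max|g|\le C(\nu+\sqrt{\mathcal E})$. We next derive two relations between
\begin{equation*}
T=\gamma(\pi)-\gamma(0)\qquad\text{and}\qquad P=\lambda\int_0^\pi(1-\cos\gamma)\,dy .
\end{equation*}

For the first, we use Kolmogorov's inequality~\cite{Katznelson}: the conjugate of a periodic function $h$ exceeds $t$ in magnitude on a set of measure at most $C\|h\|_1/t$. The function $|\partial|\gamma$ is conjugate to the odd extension of $\gamma'$, whose $L^1$ norm is $2T$. By Eq.~\eqref{s:steady}, the set where $|\sin\gamma|>t$ then has measure at most $C(T+G)/\lambda t$. (For $\lambda t\le2G$ this bound is trivial.) Integrating against $2t\,dt$ over $[0,1]$ gives $\lambda\int\sin^2\gamma\,dy\le C(T+G)$.

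Where $\cos\gamma\ge-\frac12$, we have $1-\cos\gamma\le2\sin^2\gamma$. Because $\gamma$ is monotonic, the rest of the link consists of at most $2+T/2\pi$ intervals. On such an interval, of length $d$, test the stability condition with one arch of a sine. This gives $\lambda/2\le C/d$, so the interval contributes at most $C$ to $P$. Altogether,
\begin{equation}
P\le C(1+T+G). \label{s:P}
\end{equation}

For the second relation, multiply Eq.~\eqref{s:steady} by $-\gamma'\cos y$ and integrate. We use the principal-value formula $|\partial|\gamma(y)=\pi^{-1}\int_0^\pi\gamma'(\tilde y)\sin\tilde y\,(\cos\tilde y-\cos y)^{-1}d\tilde y$. After symmetrizing, the first term is
\begin{equation}
\frac1{2\pi}\int_0^\pi\!\!\int_0^\pi\gamma'(y)\gamma'(\tilde y)\,\frac{\cos\frac12(y-\tilde y)}{\sin\frac12(y+\tilde y)}\,dy\,d\tilde y\ \ge\ \frac{T^2}{4\sqrt2\,\pi}.
\end{equation}
The inequality holds because the kernel is nonnegative, and is at least $1/\sqrt2$ when $y$ and $\tilde y$ lie in the same half of the interval. Integration by parts shows that the second term is at least $-P$. The right side is at most $TG$. Thus $T^2\le C(P+TG)$. With Eq.~\eqref{s:P} this gives $T\le C(1+G)$, and so
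\begin{equation}
P\le C(1+\nu+\sqrt{\mathcal E}). \label{s:Pfinal}
\end{equation}

Finally, a step from $\lambda_i$ to $\lambda_{i+1}$ raises $\mathcal E$ by $(\lambda_{i+1}-\lambda_i)P_i/\pi\lambda_i$, and relaxation can only lower it. While $\lambda\le1$ we have $\mathcal E\le2$. The remaining steps start from $\lambda_i>\frac12$ and at most double $\lambda$. Their sum of $(\lambda_{i+1}-\lambda_i)/\lambda_i$ is therefore at most $C\Lambda$, where $\Lambda=\ln(2+\beta_L\ell)$ is evaluated at the end of the ramp. The largest energy $\mathcal E_*$ among the steady states then satisfies
\begin{equation*}
\mathcal E_*\le2+C\Lambda(1+\nu+\sqrt{\mathcal E_*}),\qquad\text{so}\qquad\mathcal E_*\le C(\Lambda\nu+\Lambda^2).
\end{equation*}
If the final state is clean, Eq.~\eqref{s:clean} gives first $\nu\le C\Lambda$, then $\sqrt{\mathcal E_*}\le C\Lambda$, and then Eq.~\eqref{eq:log}.

\medskip
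\emph{Unzipping, Eqs.~\eqref{eq:zipcond} and \eqref{eq:plateau}.} The hypotheses give $|\alpha(0)|\le\pi-\eta$ and $0\le\partial_x\alpha\le K$. They also give $|f-\alpha(0)|\le D$, because $\alpha(0)$ is an average of $f$. We build an upper solution from the square-root field of a crack tip.

Let $z=x+i\theta$ range over the rectangle $0\le x\le\ell$, $0\le\theta\le\pi$. For a tip at $p\in(0,\ell]$, define
\begin{equation}
X=\mathrm{Re}\sqrt{z-p}\ge0,\qquad \varphi_p=2\sqrt\ell\,X-(x-p),\qquad \Phi_p=\min(\varphi_p,p).
\end{equation}
Here $2X^2=|z-p|+x-p$. The function $\Phi_p$ is superharmonic and has a finite Dirichlet integral. On the four sides it behaves as follows.
\begin{itemize}
\item At $\theta=\pi$, $2X^2\ge\pi+x-p\ge x$. Hence $2\sqrt\ell X\ge x$, and $\Phi_p=p$.
\item At $x=0$ and $\theta>0$, $\varphi_p>p$, so $\partial_x\Phi_p=0$.
\item At $x=\ell$, the condition $\varphi_p\le p$ implies $2X\le\sqrt\ell$. Then $|z-p|\le2X^2\le\sqrt\ell X$, and $\partial_x\varphi_p=\sqrt\ell X/|z-p|-1\ge0$. Hence $\partial_x\Phi_p\ge0$.
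\item At $\theta=0$, $\Phi_p=p-x$ for $x\le p$, and $\partial_\theta\Phi_p=0$ for $x>p$.
\end{itemize}
Given a function $h(x)$, extend it harmonically from $\theta=0$, with value zero at $\theta=\pi$ and Neumann conditions at $x=0,\ell$. Separation of variables shows that $Mh$ equals $-\pi\partial_\theta$ of this extension at $\theta=0$. By the maximum principle, $\Phi_p-p\theta/\pi$ lies above the extension of $\Phi_p(x,0)$, and the two agree at $\theta=0$. Comparing their normal derivatives gives
\begin{equation}
M\Phi_p(\cdot,0)\ge p\qquad(x>p). \label{s:crack}
\end{equation}

With $d=(x-p)_+$, now set
\begin{equation}
g_p=[\alpha-\alpha(p)]_++K\min\big(2\sqrt{\ell d}-d,\;p\big),\qquad\text{so that}\qquad 0\le g_p\le2K\sqrt{\ell d}. \label{s:gp}
\end{equation}
We can write $g_p-\alpha=-\alpha(p)+K\Phi_p(\cdot,0)-e_p$, where $e_p=K(p-x)_+-[\alpha(p)-\alpha]_+$. The function $e_p$ is nonnegative and vanishes for $x>p$, so $Me_p\le0$ there. Equation~\eqref{s:crack} then gives
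\begin{equation}
M(g_p-\alpha)\ge Kp-\alpha(p)\ge-\alpha(0)\qquad(x>p). \label{s:ahead}
\end{equation}
For $p\le0$ we put $g_p=\alpha-\alpha(0)$. This satisfies both Eq.~\eqref{s:ahead} and the bounds in Eq.~\eqref{s:gp}.

For $x<p$ we use the kernel of $M$. If $h$ is extended to be even and $2\ell$-periodic, then
\begin{equation}
Mh(x)=h(x)+\int_{-\infty}^\infty\frac{h(x)-h(\tilde x)}{4\sinh^2\frac12(x-\tilde x)}\,d\tilde x .
\end{equation}
This can be checked on $\cos qx$, using $\int_0^\infty\sin^2(qt)\,\sinh^{-2}t\,dt=\frac12(\pi q\coth\pi q-1)$. The kernel is at most $(x-\tilde x)^{-2}$, and the extension of $g_p$ is at most $2K\sqrt{\ell(|\tilde x|-p)_+}$. Since $\int_0^\infty\sqrt t\,(t+t_0)^{-2}dt=\pi/(2\sqrt{t_0})$, we obtain
\begin{equation}
M(g_p-\alpha)\ge-\alpha(0)-D-2\pi K\sqrt{\frac{\ell}{p-x}}\qquad(x<p). \label{s:behind}
\end{equation}

Averaging over the tip position removes the singularity. Define
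\begin{equation}
\overline u=\pi-\frac{3\eta}4+\frac1\Delta\int_{s-\Delta}^{s}g_p\,dp,\qquad \Delta=\frac{9\eta^2}{64K^2\ell}.
\end{equation}
For $x\le s$ the last term lies between $0$ and $\frac43K\sqrt{\ell\Delta}=\eta/2$. On the open part of the link, therefore, $\overline u\le\pi-\eta/4$ and $\sin\overline u\ge\sin(\eta/4)\ge0.225\eta$.

Equation~\eqref{s:gp} also gives $g_{s-\Delta}-g_s\le2K\sqrt{\ell\Delta}=3\eta/4$, because $2\sqrt{\ell d}-d$ increases with $d$ and the cap increases with $p$. By Eq.~\eqref{eq:zipcond}, $v\le\Delta/3$, so $\partial_t\overline u\ge-\eta/4$. Averaging Eqs.~\eqref{s:ahead} and \eqref{s:behind}, and using $\alpha(0)\le\pi-\eta$, we find
\begin{equation}
\partial_t\overline u+M(\overline u-\alpha)\ge-\mathbf 1_{x<s}\left(D+4\pi K\sqrt{\ell/\Delta}\right)=-\mathbf 1_{x<s}\left(D+\frac{32\pi K^2\ell}{3\eta}\right).
\end{equation}
By Eq.~\eqref{eq:zipcond}, the bracket is at most $0.225\eta B$. Thus $\overline u$ is an upper solution.

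A lower solution is
\begin{equation}
\underline u=-\pi+\eta/2+[\alpha-\alpha(s)]_+ ,
\end{equation}
which does not increase with time. For $x>s$, write $\underline u-\alpha=-\pi+\eta/2-\alpha(s)+[\alpha(s)-\alpha]_+$. The last term vanishes there, so $M(\underline u-\alpha)\le-\pi+\eta/2-\alpha(0)<0$. For $x<s$, we have $M(\underline u-\alpha)\le-\pi+\eta/2-f\le D$, while $b\sin\underline u\le-B\eta/\pi\le-D$.

At $t=0$, $\underline u\le\alpha-\eta/2$ and $\overline u\ge\alpha+\eta/4$, so the initial state need only be within $\eta/4$ of $\gamma=a$. When the front reaches $s=\ell$, comparison gives $-\pi+\eta/2\le u\le\pi-\eta/4$ everywhere. The state is clean, with winding number $n$. The same bounds hold at all later times, even if $b$ is increased further.

\medskip
\emph{Graded opening, upper bound in Eq.~\eqref{eq:bracket}.} Here $\rho$ is arbitrary. The idea is to add coupling only where the phase is close to $u_*=2\pi/3$, so that each increment does a large amount of work. We design the protocol with an auxiliary convex problem, in which little of that work is dissipated.

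The range of $\Omega$ gives $0<\alpha(0)<u_*$, and $\alpha(0)$ is the minimum of $\alpha$. Choose $\epsilon>0$ with $\epsilon<\alpha(0)<u_*-\epsilon$. Let $F=2\pi n$, so that $f\ge-F$. Let $\sigma(u)=\sin u$ on $[0,\pi/3]$, continued as a constant on each side. It is nondecreasing, and $\sigma\le\sin$ on $[0,u_*]$. Its integral $\Sigma(u)=\int_0^u\sigma$ is convex, with
\begin{equation*}
\Sigma(u_*)=\frac12+\frac{\pi}{2\sqrt3}>1.4 .
\end{equation*}
Let $\chi$ be a Lipschitz function, with $0\le\chi\le1$, that is positive exactly on $(u_*-\epsilon,u_*)$. Define $U$ and $b_1$ by
\begin{equation}
\partial_tU+M(U-\alpha)+b_1\sigma(U)=F(1-U/\epsilon)_+,\qquad \partial_tb_1=\epsilon\chi(U), \label{s:aux}
\end{equation}
with $U=\alpha$ and $b_1=0$ at $t=0$. The nonlinearities are Lipschitz and $b_1\le\epsilon t$, so the solution exists for all time. Zero is a lower solution of the first equation, so $U\ge0$.

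The derivative $V=\partial_tU$ vanishes at $t=0$. It satisfies $\partial_tV+MV+QV=-\epsilon\chi(U)\sigma(U)$, where $Q=b_1\sigma'(U)+(F/\epsilon)\mathbf 1_{U<\epsilon}\ge0$. Comparison gives $-\epsilon\le V\le0$. Hence $U$ decreases in time, and $b_1>0$ only where $U<u_*$. Multiplying by $V$ and using $M\ge1$ gives
\begin{equation*}
\int_0^t\av{V^2}\,dt\le\epsilon^2\int_0^t\av{\chi^2}\,dt\le\epsilon\av{b_1}.
\end{equation*}

The first of Eqs.~\eqref{s:aux} is the gradient flow of
\begin{equation*}
\tilde E[U]=\tfrac12\av{(U-\alpha)M(U-\alpha)}+\av{b_1\Sigma(U)}+\tfrac12F\epsilon\av{(1-U/\epsilon)_+^2}.
\end{equation*}
This energy starts at zero and changes at the rate $\av{\Sigma(U)\partial_tb_1}-\av{V^2}$. It is convex in $U$, so $\tilde E[U]\le\tilde E[0]-\av{VU}$. These two facts give, at all times,
\begin{equation}
\left[\Sigma(u_*-\epsilon)-\epsilon\right]\av{b_1}\le\tilde E[U]\le S+\epsilon\left(F/2+\max\alpha\right).
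\end{equation}
For small enough $\epsilon$, therefore, $\av{b_1}\le S/1.4$.

We next show that $U<u_*$ everywhere after a finite time. The function $U$ decreases to a limit $U_\infty$, which lies in $H^{1/2}$ because the energy is bounded. Since $\av{b_1}$ is bounded, $\chi(U_\infty)=0$ almost everywhere. The truncation of $U_\infty$ to $[u_*-\epsilon,u_*]$ thus takes only two values. A two-valued $H^{1/2}$ function on an interval is constant~\cite{Brezis}. Near $x=0$ we have $U_\infty\le\alpha<u_*-\epsilon$, so $U_\infty\le u_*-\epsilon$ almost everywhere.

To make this bound uniform, note that $MU\le C_0\equiv\max|f|+F+\epsilon$. Hence $U\le e^{-\tau M}U+C_0\tau$ for any $\tau>0$. Take $\tau=\epsilon/2C_0$. The operator $e^{-\tau M}$ is positive and is bounded from $L^2$ to the continuous functions. So $e^{-\tau M}U$ converges uniformly to $e^{-\tau M}U_\infty\le u_*-\epsilon$, and $U<u_*$ everywhere at some finite time $t_*$.

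The physical protocol is
\begin{equation}
b=b_1+F\,\mathbf 1_{U\le u_*},\qquad 0\le t\le t_* .
\end{equation}
It is fixed in advance, never decreases, and ends with $\beta_L\le S/1.4+2\pi n$. Wherever $b>0$ we have $0\le U\le u_*$, so $b\sin U\ge b_1\sigma(U)$. Thus $U$ is an upper solution in the sense of Eq.~\eqref{eq:upper}.

For the lower solution, take $\underline u=-\pi/2+(U-u_*)_+$. Where $U>u_*$, we have $b=0$ and $\partial_tU+MU=f$. Equation~\eqref{eq:kato} then gives
\begin{equation}
\partial_t\underline u+M(\underline u-\alpha)+b\sin\underline u\le-\frac\pi2-u_*\mathbf 1_{U>u_*}-(f+F)\mathbf 1_{U\le u_*}\le-\frac\pi2 .
\end{equation}
Initially $\underline u\le\alpha-\pi/2$ and $U=\alpha$. At $t_*$, therefore, $-\pi/2\le u<2\pi/3$, and the state is clean. It stays clean, because $V\le0$ makes $U(t_*)$ a stationary upper solution. This completes the proof of Eq.~\eqref{eq:bracket}.

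Lowering $\Omega$ by up to $\hbar/4mr_2^2$ reduces $f$ and $\alpha$ by at most $\pi/2$, which the margins above absorb. The same protocol therefore works over a range of rotation rates whose width does not shrink with $n$.

\end{document}
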